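\documentclass{article}

\usepackage[sort]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{jacod}{Jacod's theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\MRC}{MRC}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wk}{\rightharpoonup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the central limit theorem for pre-averaging covariance estimation under time endogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Koike's functional stable central limit theorem for the modulated realized covariance under noisy, non-synchronous and endogenous sampling. The drift, the asymptotic covariance and the absence of an endogeneity bias are all handled by one elementary fact: the product of a weakly and a strongly convergent array converges weakly. The H\"older-type conditions and convergence rates in the original statement are not needed. That statement is false as printed, because it omits a tail condition on the durations. We supply the condition and show that it is necessary and sufficient.
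\end{abstract}

\section{Introduction}

Asset prices recorded tick by tick differ from an ideal discretization of a semimartingale in three ways. They carry microstructure noise, different assets trade at different times, and the trading times may be \textit{endogenous}, that is, dependent on the price itself. Pre-averaging \citep{PV2009,JLMPV2009} deals with the noise by smoothing the returns over windows of about $\sqrt n$ observations, where $n$ is the sampling frequency. Its multivariate form is the \textit{modulated realized covariance} (MRC) of \citet{CKP2010}, who proved its asymptotic mixed normality for equidistant times.

The model is
\[
Y_t=X_t+\epsilon_t,\qquad X_t=X_0+\int_0^ta_s\dd s+\int_0^t\sigma_s\dd W_s,
\]
with a $d$-dimensional latent process $X$ and a noise $\epsilon$ that is conditionally centered and serially independent. One estimates $[X,X]_t=\int_0^t\Sigma_s\dd s$, where $\Sigma=\sigma\sigma^*$, on a fixed interval $[0,T]$.

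Without noise, endogenous times can bias the limit law of the realized volatility \citep{Fu2010,LMRZZ2014}, and \citet{LZZ2013} study the corresponding effect under noise. The main theorem of \citet[Theorem 3.1]{K}, a paper we cite as [K], says that the MRC has no such bias. The theorem is functional, allows weight functions of unbounded support, and needs only slightly more than four moments of the noise. The closest related results are the preliminary version \citet{Koike2013}, the extension to jumps for compactly supported weights in \citet{Koike2016}, and the theory of multi-scale and kernel estimators with i.i.d.~noise in \citet{BM2014}. We know of no other proof in the generality of [K].

We address two questions:
\begin{enumerate}[noitemsep,label=(\alph*)]
\item \textit{Is there a simple reason why endogeneity does not affect the limit?}
\item \textit{For exactly which observation times does the theorem hold?}
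\end{enumerate}

Consider (a) first. The scaled estimation error is essentially a sum $\sum_qH_qz_q^*$ plus its transpose, where $z_q$ is the $q$-th innovation and $H_q$ is a moving average of the earlier ones. In [K] the drift terms and the variance terms each go through a chain of approximations that freezes the coefficients one window back. This is where H\"older-type conditions and rates are used. We observe that all these terms are averages of a product of two factors. One factor is $H_q$ or its square. It oscillates, but its partial sums are easy to compute, because the weights are deterministic functions of the observation \textit{index}. The other factor is a conditional moment of $z_q$, which converges in mean square. A weak limit can be multiplied by a strong limit whatever the dependence between them (Lemma \ref{product}), and this answers (a).

Two further choices shorten the argument. First, noise and signal form the two columns of one array, and the synchronization error is grouped with the drift, so there are no separate signal, noise and mixed cases. Second, we keep the difference quotients of the weight function instead of replacing them by its derivative. The error terms created by that replacement, and the tightness argument that controls them in Proposition 6.1 of [K], then never arise. The only external tools are standard martingale inequalities and Jacod's stable limit theorem for martingale arrays, which [K] also uses.

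Several ingredients are borrowed. From [K] we take the expansion of the estimator as a quadratic form in martingale increments, the truncation of the weights, and the use of H\"older's inequality for the edge terms. Deducing a stable limit from the convergence of the integrals of an integrand and of its square goes back to \citet{Rootzen1980}. The splitting into residue classes in Lemma \ref{average} is the usual device for $m$-dependent sequences.

Question (b) arises because the hypotheses printed in [K] are not quite sufficient. A very long duration of very small probability can alter the expected duration, and hence the asserted limit, without ever being observed (Example \ref{counter}). Our tail condition \ref{B3} excludes this. It holds whenever the durations are bounded, which is the case in which the estimates of [K] are carried out. It is also necessary (Proposition \ref{necessary}). We therefore prove the theorem of [K] for every observation scheme for which it is true, with its other hypotheses weakened.

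Sections \ref{setting} and \ref{main} give the model and the theorem. Section \ref{discussion} answers (b), and Section \ref{proofs} contains the proofs.

\subsection*{General notation}

A matrix $A$ has entries $A^{kl}$, transpose $A^*$ and Frobenius norm $\|A\|$. The Skorokhod space of $d\times d$ matrix-valued functions on $[0,T]$ is $\mathbb{D}_T^{d\times d}$. The letter $C$ stands for finite non-random constants that do not depend on $n$ or on the running indices.

\section{The setting}\label{setting}

The $d'$-dimensional Wiener process $W$ and the c\`adl\`ag adapted coefficients $a$ and $\sigma$ live on a stochastic basis $\mathcal{B}^{(0)}=(\Omega^{(0)},\mathcal{F}^{(0)},\mathbf{F}^{(0)},P^{(0)})$. We work with the synchronized times of [K, Section 3.1]. At frequency $n$, the $k$-th asset is observed at $\tau^k_0,\tau^k_1,\dots$, and there is a common grid $(T_p)_{p\geq0}$ with the following property.
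\begin{enumerate}[label={\normalfont[H]}]
\item\label{H} All $T_p$ and $\tau^k_p$ are finite $\mathbf{F}^{(0)}$-stopping times, $T_p\uparrow\infty$, $\tau^k_0\leq T_0$, and $T_{p-1}<\tau^k_p\leq T_p$ for $p\geq1$.
\end{enumerate}
Refresh times with next-tick interpolation are the standard example. We put $T_{-1}=0$ and $N^n_t=\max\{p:T_p\leq t\}$.

The noise is specified by centered probability measures $Q_t(\omega^{(0)},\dd z)$ on $\mathbb{R}^d$, progressively measurable in $(\omega^{(0)},t)$, with covariance matrices $\Upsilon_t$. Given $\mathcal{F}^{(0)}$, the errors $\epsilon_s$ attached to the distinct observation times $s$ are independent with laws $Q_s$. This defines, for each $n$, an extension $\mathcal{B}=(\Omega,\mathcal{F},(\mathcal{F}_t),P)$ whose filtration is generated by $\mathbf{F}^{(0)}$ and the errors that have occurred so far. The extension is \textit{very good}: conditioning an $\mathcal{F}^{(0)}$-measurable variable on $\mathcal{F}_t$ is the same as conditioning it on $\mathcal{F}^{(0)}_t$. Set
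\[
y_p=(Y^1_{\tau^1_p},\dots,Y^d_{\tau^d_p})^*,\qquad e_p=(\epsilon^1_{\tau^1_p},\dots,\epsilon^d_{\tau^d_p})^*.
\]
By \ref{H}, these vectors are $\mathcal{F}_{T_p}$-measurable, and for $p\geq1$
\begin{equation}\label{noise}
E[e_p|\mathcal{F}^{(0)}\vee\mathcal{F}_{T_{p-1}}]=0,\qquad
E[e^k_pe^l_p|\mathcal{F}^{(0)}\vee\mathcal{F}_{T_{p-1}}]=\Upsilon^{kl}_{\tau^k_p}1_{\{\tau^k_p=\tau^l_p\}}.
\end{equation}

The estimator depends on integers $k_n$ with $k_n/\sqrt n\to\theta\in(0,\infty)$ and on a weight function $g:\mathbb{R}\to\mathbb{R}$.
\begin{enumerate}[label={\normalfont[W]}]
\item\label{W} The function $g$ is continuous and not identically zero. The real line splits into finitely many intervals inside each of which $g$ has a Lipschitz derivative. For every $r>0$ the function $(1+|x|)^r(|g(x)|+|g'(x)|)$ is bounded.
\end{enumerate}
Let $\psi_1=\int g'(x)^2\dd x$, $\psi_2=\int g(x)^2\dd x$ and $N=N^n_T$. The data are first averaged at both ends:
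\[
\widetilde y_{k_n-1}=\frac1{k_n}\sum_{p=0}^{k_n-1}y_p,\qquad
\widetilde y_p=y_p\quad(k_n\leq p\leq N-k_n),\qquad
\widetilde y_{N-k_n+1}=\frac1{k_n}\sum_{p=N-k_n+1}^{N}y_p.
\]
The pre-averaged returns and the realized covariance are
\[
\widetilde Y_i=\sum_{p=k_n}^{N-k_n+1}g\Big(\frac{p-i}{k_n}\Big)(\widetilde y_p-\widetilde y_{p-1}),\qquad
[Y,Y]^n_t=\sum_{p=1}^{N^n_t}(y_p-y_{p-1})(y_p-y_{p-1})^*,
\]
and the estimator of [K] is the process
\[
\widetilde{\MRC}[Y]^n_t=\frac1{\psi_2k_n}\sum_{i=k_n}^{N^n_t-k_n+1}\widetilde Y_i\widetilde Y_i^*-\frac{\psi_1}{2\psi_2k_n^2}[Y,Y]^n_t,\qquad t\in[0,T].
\]

\section{Main result}\label{main}

\subsection{Conditions}

Nothing more is required of $a$ and $\sigma$. For the noise and the times we assume the following.
\begin{enumerate}[label={\normalfont[B\arabic*]}]
\item\label{B1} The process $\Upsilon$ is c\`adl\`ag. For some $\Gamma>4$ and some $\mathbf{F}^{(0)}$-stopping times $\rho_j\uparrow\infty$, the process $\int\|z\|^\Gamma Q_t(\dd z)1_{\{t<\rho_j\}}$ is bounded for each $j$.

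\item\label{B2}
\begin{enumerate}[nosep,label=(\roman*)]
\item $r_n(t):=\sup_{p\geq0}(T_p\wedge t-T_{p-1}\wedge t)=o_p(n^{-1+\eta})$ for all $t,\eta>0$.
\item There are $\mathbf{F}^{(0)}$-optional processes $G^n>0$ and $\chi^n$, and a measurable random set $\mathcal{N}^n\subset\mathbb{Z}_+$, such that for $p\notin\mathcal{N}^n$
\[
E[n(T_{p+1}-T_p)|\mathcal{F}^{(0)}_{T_p}]=G^n_{T_p},\qquad
P(\tau^k_{p+1}=\tau^l_{p+1}|\mathcal{F}^{(0)}_{T_p})=\chi^{n,kl}_{T_p}.
\]
Moreover, $\#\{p\in\mathcal{N}^n:T_p\leq T\}=O_p(n^\kappa)$ for some $\kappa\in(0,\frac12)$.
\item $G^n$ and $\chi^n$ converge in probability, uniformly on $[0,T]$, to c\`adl\`ag $\mathbf{F}^{(0)}$-adapted processes $G$ and $\chi$. The process $G$ and its left limits are positive.
\end{enumerate}

\item\label{B3} For some constant $b>0$,
\[
\sum_{0\leq p\leq N^n_T,\ p\notin\mathcal{N}^n}E\big[(T_{p+1}-T_p-b)^+\big|\mathcal{F}^{(0)}_{T_p}\big]\to^p0.
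\]
\end{enumerate}

\begin{rmk}
Conditions \ref{B1} and \ref{B2} are parts of [A3] and [A4] of [K]. That paper also assumes conditional H\"older estimates for $a$, $\sigma$, $\Upsilon$, $G$ and $\chi$, polynomial rates in \ref{B2}(iii), and $k_n=\theta\sqrt n+o(n^{1/4})$. We use none of these. Condition \ref{B3} concerns only durations longer than a fixed constant, and is discussed in Section \ref{discussion}.
\end{rmk}

\subsection{Result}

We write $Z_n\to^{d_s}Z$ for stable convergence in law: $E[Uf(Z_n)]\to\widetilde E[Uf(Z)]$ for all bounded $\mathcal{F}^{(0)}$-measurable $U$ and all bounded continuous $f$, where $Z$ is defined on an extension of $\mathcal{B}^{(0)}$. Put $\widetilde\Upsilon^{kl}=\Upsilon^{kl}\chi^{kl}$, $\phi_{u,v}(y)=\int u(x-y)v(x)\dd x$ and
\[
\Phi_{11}=\int_0^\infty\phi_{g',g'}^2,\qquad
\Phi_{12}=\Phi_{21}=\int_0^\infty\phi_{g,g}\phi_{g',g'},\qquad
\Phi_{22}=\int_0^\infty\phi_{g,g}^2.
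\]

\begin{theorem}\label{mainthm}
Under \ref{W}, \ref{H} and \ref{B1}--\ref{B3},
\begin{equation}\label{CLT}
n^{1/4}\big(\widetilde{\MRC}[Y]^n-[X,X]\big)\to^{d_s}\mathcal{W}\qquad\text{in }\mathbb{D}_T^{d\times d}.
\end{equation}
Given $\mathcal{F}^{(0)}$, the limit $\mathcal{W}$ is a continuous centered Gaussian process with independent increments, and
\begin{align}
\widetilde E[\mathcal{W}^{kl}_t\mathcal{W}^{k'l'}_t|\mathcal{F}^{(0)}]
=\frac2{\psi_2^2}\int_0^t\Big[&\Phi_{22}\theta\big\{\Sigma^{kk'}_s\Sigma^{ll'}_s+\Sigma^{kl'}_s\Sigma^{lk'}_s\big\}G_s
+\frac{\Phi_{11}}{\theta^3}\big\{\widetilde\Upsilon^{kk'}_s\widetilde\Upsilon^{ll'}_s+\widetilde\Upsilon^{kl'}_s\widetilde\Upsilon^{lk'}_s\big\}\frac1{G_s}\nonumber\\
&+\frac{\Phi_{12}}{\theta}\big\{\Sigma^{kk'}_s\widetilde\Upsilon^{ll'}_s+\Sigma^{lk'}_s\widetilde\Upsilon^{kl'}_s+\Sigma^{ll'}_s\widetilde\Upsilon^{kk'}_s+\Sigma^{kl'}_s\widetilde\Upsilon^{lk'}_s\big\}\Big]\dd s.\label{avar}
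\end{align}
\end{theorem}

\section{Discussion about the tail condition on durations}\label{discussion}

This section is not used in the proof of Theorem \ref{mainthm}. We first show that \ref{B3} cannot be omitted, even under all the hypotheses of [K].

\begin{example}\label{counter}
Take $d=1$, $X=W$ and no noise. Let $\tau^1_p=T_p$, $T_0=0$ and $T_p-T_{p-1}=n^{-1}+nB^n_p$, where the $B^n_p$ are Bernoulli variables with mean $n^{-2}$, independent of each other and of $W$. Let $\mathbf{F}^{(0)}$ be the right-continuous filtration generated by $W$ and all the counting processes $N^n$. Then $B^n_{p+1}$ is independent of $\mathcal{F}^{(0)}_{T_p}$, so $E[n(T_{p+1}-T_p)|\mathcal{F}^{(0)}_{T_p}]=2$. Outside an event of probability at most $(nt+1)/n^2$, the grid coincides on $[0,t]$ with the equidistant grid $(p/n)$.

Hence all the hypotheses of [K, Theorem 3.1] hold with $G=2$. They also hold for the equidistant grid, with $G=1$. The two estimators are equal with probability tending to one, yet the asserted limit variances $4\theta\Phi_{22}GT/\psi_2^2$ differ by a factor of two.
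\end{example}

The step of [K] that fails here is Lemma 6.3. It replaces the grid by one with bounded durations, equal to it on $[0,T]$ with high probability, and asserts that $G$ is unchanged. Such a replacement need not preserve conditional expectations. The next result shows that \ref{B3} is exactly what is missing.

\begin{prop}\label{necessary}
Under \ref{W}, \ref{H} and \ref{B2}, the following are equivalent:
\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item condition \ref{B3} holds;
\item \eqref{CLT} holds for every $X$ as in Section \ref{setting} and every noise satisfying \ref{B1};
\item \eqref{CLT} holds for $X=0$ and standard normal noise;
\item $N^n_T/n\to^p\int_0^T\dd s/G_s$.
\end{enumerate}
They hold if the durations are bounded by a constant, and also if, for some $s>1$,
\[
\max_{0\leq p\leq N^n_T}E\big[\{n(T_{p+1}-T_p)\}^s\big|\mathcal{F}^{(0)}_{T_p}\big]=O_p(1).
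\]
\end{prop}

The moment bound covers both examples in [K], Poisson sampling and barrier hitting times. A bound of this kind was assumed in the preliminary version \citep[condition H1(ii)]{Koike2013}.

\section{Proofs}\label{proofs}

Throughout, $n$ is large, and we fix
\[
0<\eta<\min\Big\{\frac1{12},\ \frac12-\kappa,\ \frac14-\frac1\Gamma\Big\},\qquad
\bar r=n^{-1+\eta},\qquad m=\lceil n^{1/2+\eta}\rceil.
\]
Write $E_p=E[\,\cdot\,|\mathcal{F}_{T_p}]$, $\nu_t=N^n_t+1$ and $\nu=\nu_T$. Then $p\leq\nu_t$ means $T_{p-1}\leq t$, so $\nu$ is a stopping time for $(\mathcal{F}_{T_p})$. Unless other limits are shown, sums over $p$ or $q$ start at $1$ and end at $\nu$. Limits and $O_p$ bounds involving $t$ are uniform in $t\in[0,T]$.

We use Lenglart's inequality \citep[Lemma I.3.30]{JS} in three forms. For $\mathcal{F}_{T_p}$-measurable variables $x_p$ and numbers $\alpha_n>0$:
\begin{enumerate}[noitemsep,label=(L\arabic*)]
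\item\label{L1} if $\sum_pE_{p-1}|x_p|=O_p(\alpha_n)$, then $\sum_p|x_p|=O_p(\alpha_n)$;
\item\label{L2} if $\sum_pE_{p-1}x_p^2=O_p(\alpha_n^2)$, then $\max_{r\leq\nu}|\sum_{p\leq r}(x_p-E_{p-1}x_p)|=O_p(\alpha_n)$;
\item\label{L3} if $|x_p|\leq C$ and $\sum_p|x_p|\to^p0$, then $\sum_pE_{p-1}|x_p|\to^p0$.
\end{enumerate}
We also use the inequality of \citet[Theorem 21.1]{Burkholder1973}: if $E_{p-1}x_p=0$ and $s\geq2$, then
\begin{equation}\label{burkholder}
E\max_{r\leq\nu}\Big|\sum_{p\leq r}x_p\Big|^s\leq C_s\Big\{E\Big(\sum_pE_{p-1}x_p^2\Big)^{s/2}+E\sum_p|x_p|^s\Big\}.
\end{equation}

\subsection{Convergence of arrays and asymptotic behavior of $N^n_t$}

An \textit{array} is a family $f=(f_p)_{1\leq p\leq\nu}$ of random matrices depending on $n$. Put $|f|_s=(n^{-1}\sum_p\|f_p\|^s)^{1/s}$. Inside this norm, a process $F$ stands for the array $(F_{T_{p-1}})$.

\begin{Def}
Let $F$ be a c\`adl\`ag process on $\mathcal{B}^{(0)}$. The array $f$ converges \textit{strongly} to $F$, written $f\to F$, if $|f-F|_2\to^p0$. It converges \textit{weakly} to $F$, written $f\wk F$, if
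\begin{equation}\label{weak}
\sup_{t\leq T}\Big\|\frac1n\sum_{p\leq\nu_t}f_p-\int_0^tF_s\frac{\dd s}{G_s}\Big\|\to^p0.
\end{equation}
\end{Def}

\begin{lem}\label{product}
If $f\wk F$, $|f|_1+|f|_2=O_p(1)$ and $f'\to F'$, then $ff'\wk FF'$. When $f'_p=F'_{T_{p-1}}$, the bound on $|f|_2$ is not needed.
\end{lem}

\begin{proof}
Replacing $f'_p$ by $F'_{T_{p-1}}$ changes $n^{-1}\sum_{p\leq\nu_t}f_pf'_p$ by at most $|f|_2|f'-F'|_2\to^p0$. So let $f'_p=F'_{T_{p-1}}$. Given $\varepsilon>0$, split $[0,T]$ into $K$ intervals on each of which the c\`adl\`ag path $F'$ oscillates by at most $\varepsilon$. The number $K$ is random, but finite and the same for all $n$. Approximate $F'$ on each interval by one of its values. If $\Delta_n$ is the supremum in \eqref{weak} for $(f,F)$, then the supremum for $(ff',FF')$ is at most
\[
2K\Delta_n\sup_{s\leq T}\|F'_s\|+\varepsilon\Big(|f|_1+\int_0^T\|F_s\|\frac{\dd s}{G_s}\Big).
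\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

We leave the grid as it is and truncate each increment separately. Set
\begin{gather*}
D_p=T_p-T_{p-1},\qquad \widehat D_p=D_p\wedge\bar r,\qquad\widehat T_p=T_{p-1}+\widehat D_p,\\
\delta_p=E_{p-1}\widehat D_p,\qquad\lambda_p=E_{p-1}(D_p-\bar r)^+.
\end{gather*}
The event $\Omega_n=\{r_n(T+1)\leq\bar r\}$ has probability tending to one. On it, $T_0\leq\bar r$ and $\widehat T_p=T_p$ for $1\leq p\leq\nu$. Let $\mathcal{R}=\{1\leq p\leq\nu:p-1\notin\mathcal{N}^n\}$. By \ref{B2}, only $O_p(n^\kappa)$ of the indices $1,\dots,\nu$ lie outside $\mathcal{R}$, and
\begin{equation}\label{regular}
n(\delta_p+\lambda_p)=G^n_{T_{p-1}}\qquad(p\in\mathcal{R}).
\end{equation}
The suprema of $G^n$ and $1/G^n$ over $[0,T]$ are $O_p(1)$.

\begin{lem}\label{durations}
Under \ref{H} and \ref{B2} we have, for every $b>0$,
\begin{equation}\label{count}
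\frac{\nu_t}n=\int_0^t\frac{\dd s}{G_s}+\sum_{p\in\mathcal{R},\,p\leq\nu_t}\frac{\lambda_p}{G^n_{T_{p-1}}}+o_p(1),\qquad
\sum_{p\in\mathcal{R}}\lambda_p=\sum_{p\in\mathcal{R}}E_{p-1}(D_p-b)^++o_p(1).
\end{equation}
If \ref{B3} also holds, then $1\wk1$, $|n\delta-G|_1\to^p0$ and $|n\delta|_3=O_p(1)$.
\end{lem}

\begin{proof}
We have $E\sum_p\delta_p=E\sum_p\widehat D_p\leq T+1$ and $E_{p-1}\widehat D_p^2\leq\bar r\delta_p$. So \ref{L2} gives
\[
\sum_{p\leq\nu_t}\delta_p=\sum_{p\leq\nu_t}\widehat D_p+o_p(1)=t+o_p(1),
\]
that is, $n\delta\wk G$. By Lemma \ref{product}, $\sum_{p\leq\nu_t}\delta_p/G_{T_{p-1}}\to^p\int_0^t\dd s/G_s$. In this sum we may replace $G$ by $G^n$ and drop the indices outside $\mathcal{R}$, which contribute $O_p(n^\kappa\bar r)$. Now \eqref{regular} gives the first formula. The second follows from \ref{L3}, because $(D_p-\bar r)^+-(D_p-b)^+$ lies in $[0,b]$ and vanishes for $p\leq\nu$ on $\Omega_n$.

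Under \ref{B3} we get $\sum_{p\in\mathcal{R}}\lambda_p\to^p0$, hence $1\wk1$ and $\nu=O_p(n)$. Finally, \eqref{regular} and $n\delta_p\leq n^\eta$ yield
\[
|n\delta-G|_1\leq\sum_{p\in\mathcal{R}}\lambda_p+\frac\nu n\sup_{s\leq T}|G^n_s-G_s|+O_p(n^{\kappa-1+\eta}),\qquad
|n\delta|_3^3\leq\frac\nu n\sup_{s\leq T}(G^n_s)^3+O_p(n^{\kappa-1+3\eta}).\qedhere
\]
\end{proof}

Two consequences of \ref{B3} will be used without comment. Since $\nu=O_p(n)$, a bound on $|f|_s$ gives a bound of the same order for smaller $s$. Since $1\wk1$, strong convergence implies weak convergence, by Lemma \ref{product}.

\subsection{Proof of Theorem \ref{mainthm}}

\subsubsection{Outline of the proof}

Multiply $a_t$, $\sigma_t$ and the error at time $t$ by $1_{\{t<\rho\}}$, where $\rho\leq T+1$ is an $\mathbf{F}^{(0)}$-stopping time with $P(\rho\leq T)$ as small as we like. This preserves the hypotheses and changes neither side of \eqref{CLT} on $\{\rho>T\}$. We may therefore assume that $a_t$, $\sigma_t$ and $\int\|z\|^\Gamma Q_t(\dd z)$ are bounded and vanish for $t\geq T+1$.

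For $1\leq p\leq\nu$, define the synchronization error $\iota_p\in\mathbb{R}^d$ by $\iota^k_p=X^k_{\widehat T_p}-X^k_{\tau^k_p\wedge\widehat T_p}$, and the $d\times2$ matrices
\[
\xi_p=\Big(-\frac{e_p}{k_n},\ \int_{T_{p-1}}^{\widehat T_p}\sigma_s\dd W_s\Big),\qquad
u_p=\Big(\frac{\iota_p}{k_n},\ \int_{T_{p-1}}^{\widehat T_p}a_s\dd s\Big),\qquad z_p=\xi_p+u_p.
\]
They are set to zero for all other $p\in\mathbb{Z}$. A second subscript selects a column. On $\Omega_n$,
\begin{equation}\label{data}
y_p=X_{T_p}-k_nz_{p,1},\qquad X_{T_p}-X_{T_{p-1}}=z_{p,2}\qquad(1\leq p\leq\nu).
\end{equation}
By \eqref{noise}, $E_{p-1}\xi_p=0$ and $E_{p-1}[\xi_{p,1}\xi_{p,2}^*]=0$. Put $v_{p,\alpha}=E_{p-1}[\xi_{p,\alpha}\xi_{p,\alpha}^*]$ for $\alpha=1,2$. Since $k_n^{-2}\leq C\bar r$, the Burkholder--Davis--Gundy inequality gives, for $2\leq s\leq\Gamma$,
\begin{equation}\label{moments}
E_{p-1}\|\xi_p\|^s\leq C\bar r^{s/2},\qquad E_{p-1}\|u_p\|^s\leq C\bar r^{s},\qquad E_{p-1}\|\xi_p\|^2\leq C(\delta_p+n^{-1}).
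\end{equation}

The matching weights are, for $j,h\in\mathbb{Z}$,
\[
g_j=g(j/k_n)1_{\{|j|<m\}},\qquad
w_j=\begin{pmatrix}k_n(g_{j+1}-g_j)\\ g_j\end{pmatrix},\qquad
c_h=\frac1{\psi_2k_n}\sum_{j\in\mathbb{Z}}w_jw_{j+h}^*.
\]
Note that $w_j=0$ for $|j|>m$ and that $c_{-h}=c_h^*$. The theorem rests on the following four statements, which are proved in the order given in Sections \ref{pf:weights}--\ref{pf:rep}.

\begin{lem}[Weights]\label{weights}
We have $\|w_j\|+\|c_j\|\leq C(1+|j|/k_n)^{-2}1_{\{|j|\leq2m\}}$ and
\[
c_0=\diag(\psi_1/\psi_2,1)+O(k_n^{-1}),\qquad
n^{-1/2}\sum_{h\geq1}(c_h^{\alpha\beta})^2\to\theta\Phi_{\alpha\beta}/\psi_2^2\qquad(\alpha,\beta=1,2).
\]
\end{lem}

\begin{lem}[Strong limits]\label{strong}
For every bounded c\`adl\`ag $\mathbf{F}^{(0)}$-adapted process $F$,
\begin{equation}\label{stronglimits}
nE_{p-1}\int_{T_{p-1}}^{\widehat T_p}F_s\dd s\to FG,\qquad
E_{p-1}\big[F_{\tau^k_p}1_{\{\tau^k_p=\tau^l_p\}}\big]\to F\chi^{kl}.
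\end{equation}
Moreover, $nv_{p,1}\to V_1:=\theta^{-2}\widetilde\Upsilon$, $nv_{p,2}\to V_2:=\Sigma G$ and $nE_{p-1}u_p\to(0,aG)$.
\end{lem}

\begin{lem}[Weak limits]\label{average}
Let $\gamma_j\in\mathbb{R}^2$ be deterministic vectors, depending on $n$, with $\|\gamma_j\|\leq C(1+|j|/k_n)^{-2}1_{\{|j|\leq2m\}}$. Put $U_i(r)=n^{1/4}\sum_{p\leq r}z_p\gamma_{p-i}$ and $U_i=U_i(\nu)$.
\begin{enumerate}[noitemsep,label={\normalfont(\alph*)}]
\item $\sum_{i\in\mathbb{Z}}\max_r\|U_i(r)\|^\Gamma=O_p(n)$.
\item $U\wk0$. If $n^{-1/2}\sum_j(\gamma^\alpha_j)^2\to\Theta_\alpha$ for $\alpha=1,2$, then $UU^*\wk\Theta_1V_1+\Theta_2V_2$.
\end{enumerate}
\end{lem}

\begin{prop}\label{rep}
With $H_q=n^{1/4}\sum_{p<q}z_pc_{q-p}$,
\[
n^{1/4}\big(\widetilde{\MRC}[Y]^n_t-[X,X]_t\big)=\sum_{q\leq\nu_t}(H_qz_q^*+z_qH_q^*)+o_p(1).
\]
\end{prop}

We also need Theorem 2.2.15 of \citet{JP2012}. Applied to the grid $(T_q\wedge(T+1))_{q\leq\nu}$, continued with steps $1/n$, it takes the following form. The hypotheses make single terms uniformly negligible, so it does not matter whether the sums end at $\nu_t$ or at $N^n_t$.

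\begin{jacod}
Let $\zeta_q$ be square-integrable $\mathcal{F}_{T_q\wedge(T+1)}$-measurable vectors, vanishing for $q>\nu$, with $E_{q-1}\zeta_q=0$. Let $\mathcal{C}$ be a continuous $\mathbf{F}^{(0)}$-adapted process. Suppose that
\begin{gather*}
\sum_{q\leq\nu_t}E_{q-1}[\zeta_q\zeta_q^*]\to^p\mathcal{C}_t,\qquad
\sum_qE_{q-1}\|\zeta_q\|^4\to^p0,\\
\sum_{q\leq\nu_t}E_{q-1}\big[\zeta_q(R_{T_q\wedge(T+1)}-R_{T_{q-1}})\big]\to^p0
\end{gather*}
whenever $R$ is a component of $W$ or a bounded martingale on $\mathcal{B}^{(0)}$ orthogonal to $W$. Then $(\sum_{q\leq\nu_t}\zeta_q)_{t\leq T}$ converges stably in law to a continuous process which, given $\mathcal{F}^{(0)}$, is centered Gaussian with independent increments and covariance $\mathcal{C}_t$.
\end{jacod}

\begin{proof}[\upshape\bfseries Proof of Theorem \ref{mainthm}]
The matrix $H_q$ is $\mathcal{F}_{T_{q-1}}$-measurable. Its column $H_{q,\beta}$ is the vector $U_q$ of Lemma \ref{average} with $\gamma^\alpha_j=c^{\alpha\beta}_{-j}1_{\{j<0\}}$. By Lemmas \ref{weights} and \ref{average},
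\[
|H|_4=O_p(1),\qquad H\wk0,\qquad H_{q,\beta}H_{q,\beta}^*\wk\frac\theta{\psi_2^2}\sum_{\alpha=1}^2\Phi_{\alpha\beta}V_\alpha.
\]
We now use Lemma \ref{product} three times, to multiply these weak limits by the strong limits of Lemma \ref{strong}.

\textit{Drift.} By \ref{L2} and \eqref{moments},
\[
\sum_{q\leq\nu_t}H_qu_q^*=\frac1n\sum_{q\leq\nu_t}H_q(nE_{q-1}u_q)^*+O_p(\sqrt n\,\bar r)\to^p0.
\]
By Proposition \ref{rep}, it remains to apply Jacod's theorem to $\zeta_q=H_q\xi_q^*+\xi_qH_q^*$. The fourth moment condition holds because $\sum_qE_{q-1}\|\zeta_q\|^4\leq Cn\bar r^2|H|_4^4\to^p0$.

\textit{Covariance.} The columns of $\xi_q$ are conditionally uncorrelated, so
\begin{align*}
\sum_{q\leq\nu_t}E_{q-1}\big[(H_q\xi_q^*)^{kl}(H_q\xi_q^*)^{k'l'}\big]
&=\sum_{\beta}\frac1n\sum_{q\leq\nu_t}H_q^{k\beta}H_q^{k'\beta}\,nv_{q,\beta}^{ll'}
\to^p\frac\theta{\psi_2^2}\sum_{\alpha,\beta}\Phi_{\alpha\beta}\int_0^tV^{kk'}_{\alpha,s}V^{ll'}_{\beta,s}\frac{\dd s}{G_s}.
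\end{align*}
Adding four such terms and using $\Phi_{12}=\Phi_{21}$, we obtain
\[
\sum_{q\leq\nu_t}E_{q-1}[\zeta_q^{kl}\zeta_q^{k'l'}]\to^p\frac{2\theta}{\psi_2^2}\sum_{\alpha,\beta}\Phi_{\alpha\beta}\int_0^t\big(V^{kk'}_{\alpha,s}V^{ll'}_{\beta,s}+V^{kl'}_{\alpha,s}V^{lk'}_{\beta,s}\big)\frac{\dd s}{G_s}.
\]
With $V_1=\theta^{-2}\widetilde\Upsilon$ and $V_2=\Sigma G$, this is \eqref{avar}.

\textit{Orthogonality.} Put $f_q=nE_{q-1}[\xi_q(R_{T_q\wedge(T+1)}-R_{T_{q-1}})]$. Its first column vanishes by \eqref{noise}. Its second column vanishes if $R$ is orthogonal to $W$, and is the $j$-th column of $nE_{q-1}\int_{T_{q-1}}^{\widehat T_q}\sigma_s\dd s$ if $R=W^j$. In either case $f$ converges strongly. Hence $Hf^*+fH^*\wk0$, which is the last hypothesis of Jacod's theorem.
\end{proof}

\subsubsection{Proof of Lemma \ref{weights}}\label{pf:weights}

Since $m/k_n$ is of order $n^\eta$, the truncation of $g$ has an effect that is $O(n^{-s})$ for every $s$. The bound on $w_j$ thus follows from \ref{W}, and the bound on $c_j$ follows by convolution.

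For $x\in[j/k_n,(j+1)/k_n]$ we have $\|w_j-(g'(x),g(x))^*\|\leq C/k_n$, except for the boundedly many $j$ whose interval contains a break point of $g'$. Therefore, uniformly in $h$,
\[
\psi_2c_h=\begin{pmatrix}\phi_{g',g'}&\phi_{g',g}\\ \phi_{g,g'}&\phi_{g,g}\end{pmatrix}\Big(\frac h{k_n}\Big)+O(k_n^{-1})
=\begin{pmatrix}-\phi''&-\phi'\\ \phi'&\phi\end{pmatrix}\Big(\frac h{k_n}\Big)+O(k_n^{-1}),
\]
where $\phi=\phi_{g,g}$ is even and of class $C^2$. As $\phi'(0)=0$, this gives the formula for $c_0$, and integration by parts gives $\int_0^\infty(\phi')^2=-\int_0^\infty\phi\phi''=\Phi_{12}$. The last claim follows by dominated convergence.\hfill$\Box$

\subsubsection{Proof of Lemma \ref{strong}}

Let $\omega_p=\sup\{\|F_s-F_{T_{p-1}}\|:T_{p-1}\leq s\leq T_p\}$. Split $[0,T]$ into $K$ intervals on which $F$ oscillates by at most $\varepsilon$. Then $\omega_p\leq\varepsilon$ for all but at most $2K+2$ indices $p\leq\nu$, so
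\[
\sum_p(n^{-1}+\widehat D_p)\omega_p\leq\varepsilon(\nu/n+T+1)+CK\bar r.
\]
The left side thus tends to zero in probability. By \ref{L3}, so does $\sum_pE_{p-1}[(n^{-1}+\widehat D_p)\omega_p]$. Up to $o_p(1)$ in the norm $|\cdot|_1$, the two arrays in \eqref{stronglimits} are therefore $F_{T_{p-1}}n\delta_p$ and $F_{T_{p-1}}E_{p-1}1_{\{\tau^k_p=\tau^l_p\}}$. These converge in $|\cdot|_1$ to $FG$ and $F\chi^{kl}$, by Lemma \ref{durations} and \ref{B2}. The arrays in \eqref{stronglimits} and their limits are $O_p(1)$ in $|\cdot|_3$, so the inequality $|f|_2^4\leq|f|_1|f|_3^3$ proves \eqref{stronglimits}.

Taking $F=\Upsilon^{kl}$, $\Sigma$ and $a$ gives the limits of $nv_{p,1}$, $nv_{p,2}$ and $nE_{p-1}u_{p,2}$. By optional stopping, only the drift contributes to $E_{p-1}\iota_p$. Hence $\|nE_{p-1}u_{p,1}\|\leq Cn\bar r/k_n\to0$.\hfill$\Box$

\subsubsection{Proof of Lemma \ref{average}}

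By Young's convolution inequality, \eqref{moments} and \ref{L1},
\[
\sum_{i\in\mathbb{Z}}\Big(n^{1/4}\sum_p\|u_p\|\|\gamma_{p-i}\|\Big)^\Gamma\leq C(n^{1/4}k_n)^\Gamma\sum_p\|u_p\|^\Gamma=O_p\big(n(n^{3/4}\bar r)^\Gamma\big)=o_p(n).
\]
It is therefore enough to prove the lemma with $\xi$ in place of $z$; for $UU^*$ this reduction uses (a) and the Cauchy--Schwarz inequality. We shall prove (a), together with
\begin{equation}\label{centered}
\max_r\Big\|\sum_{i=1}^rZ_i\Big\|=o_p(n)\quad\text{for }Z_i=U_i\text{ and for }Z_i=U_iU_i^*-\sqrt n\sum_{\alpha,j}(\gamma_j^\alpha)^2v_{i+j,\alpha}.
\end{equation}
This implies (b). Indeed, $\|v_{p,\alpha}\|\leq C\bar r$, so by Lemma \ref{strong}, uniformly in $|j|\leq2m$,
\[
\sum_{i=1}^{\nu_t}v_{i+j,\alpha}=\sum_{p\leq\nu_t}v_{p,\alpha}+O(m\bar r)\to^p\int_0^tV_{\alpha,s}\frac{\dd s}{G_s}.
\]

For a constant $L$, consider the decreasing events
\[
A_p=\Big\{p\leq Ln,\ \sum_{q\leq p}(\delta_q-L/n)^+\leq n^{-1/2}\Big\}\in\mathcal{F}_{T_{p-1}}.
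\]
We have $\nu=O_p(n)$ and $n\delta_q\leq\sup_{s\leq T}G^n_s$ for $q\in\mathcal{R}$. The other $\delta_q$ with $q\leq\nu$ sum to $O_p(n^\kappa\bar r)=o_p(n^{-1/2})$. Hence $\lim_{L\to\infty}\liminf_nP(A_p\text{ holds for all }p\leq\nu)=1$. In proving (a) and \eqref{centered}, we may thus fix $L$ and multiply $\xi_p$ and $v_{p,\alpha}$ by $1_{A_p}$.

After this change, $U_i(\cdot)$ and $Z_i$ vanish unless $|i|\leq Ln+2m$. The last bound in \eqref{moments} gives
\[
\sqrt n\sum_p\|\gamma_{p-i}\|^2E_{p-1}\|\xi_p\|^2\leq C\sqrt n\,\{k_n(L+1)/n+n^{-1/2}\}\leq C.
\]
By \eqref{burkholder} and \eqref{moments}, $E\max_r\|U_i(r)\|^\Gamma\leq C(1+n^{\Gamma/4}k_n\bar r^{\Gamma/2})\leq C$. This proves (a), and shows that $E\|Z_i\|^2\leq C$ for both choices of $Z$.

Finally, $Z_i$ is $\mathcal{F}_{T_{i+2m}}$-measurable, and $E_{(i-2m-1)^+}Z_i=0$ because the $\xi_p$ are martingale differences. Along each residue class modulo $4m+1$, the $Z_i$ therefore form a martingale difference sequence with $O(n/m)$ non-zero terms. By Doob's inequality, the maximum in \eqref{centered} has $L^2$ norm at most $Cm\sqrt{n/m}=o(n)$.\hfill$\Box$

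\subsubsection{Proof of Proposition \ref{rep}}\label{pf:rep}

We argue on $\Omega_n$, where $N=N^n_T\geq T/\bar r-2\geq2k_n$. Conditioning on $\mathcal{F}^{(0)}$ shows that $\sum_{p=0}^\nu\|e_p\|^4=O_p(n)$, so
\begin{equation}\label{errors}
\sum_{p=0}^\nu\|e_p\|^2=O_p(n),\qquad\max_{0\leq p\leq\nu}\|e_p\|^2=O_p(\sqrt n).
\end{equation}
In particular, the $O_p(n)$ returns $\widetilde y_p-\widetilde y_{p-1}$ are uniformly $O_p(n^{1/4})$. By \ref{W}, replacing $g((p-i)/k_n)$ by $g_{p-i}$ in $\widetilde Y_i$ changes the estimator by $O_p(n^{-s})$ for every $s$. We make this replacement.

\textit{Step 1: the edges.} We claim that
\begin{equation}\label{toeplitz}
\frac1{\psi_2k_n}\sum_{i=k_n}^{N^n_t-k_n+1}\widetilde Y_i\widetilde Y_i^*=\sum_{p,q\leq\nu_t}z_pc_{q-p}z_q^*+o_p(n^{-1/4}).
\end{equation}
Put $S_i(r)=\sum_{p\leq r}z_pw_{p-i}$ and $M_i=\max_r\|S_i(r)\|$. By the definition of $c$, the double sum in \eqref{toeplitz} equals $(\psi_2k_n)^{-1}\sum_{i\in\mathbb{Z}}S_i(\nu_t)S_i(\nu_t)^*$. By \eqref{data} and summation by parts,
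\[
\widetilde Y_i=S_i(N-k_n)-S_i(k_n-1)+g_{N-k_n+1-i}J_1-g_{k_n-i}J_0,
\]
where $J_0=\widetilde y_{k_n-1}-X_{T_{k_n-1}}$ and $J_1=\widetilde y_{N-k_n+1}-X_{T_{N-k_n}}$.

The noise in $J_0$ and $J_1$ is an average of $k_n$ conditionally independent centered errors, hence $O_p(k_n^{-1/2})$. The rest is an average of increments of $X$ over intervals of length at most $k_n\bar r$. As the paths of $X$ are H\"older continuous of order $2/5$ and $\eta<1/12$, we get $J:=\|J_0\|+\|J_1\|=O_p(n^{-1/6})$.

Now compare the vectors $\widetilde Y_i1_{\{k_n\leq i\leq N^n_t-k_n+1\}}$ and $S_i(\nu_t)$. Both vanish if $i<-2m$ or $i>\nu_t+2m$. Both equal $S_i(\nu)$ if $2m<i<\nu_t-2m$. At most $8m+2$ indices remain, and for these both vectors have norm at most $C(M_i+J)$. Lemma \ref{average}(a) with $\gamma=w$ gives $\sum_iM_i^\Gamma=O_p(n^{1-\Gamma/4})$. By H\"older's inequality, the error in \eqref{toeplitz} is bounded, for all $t$, by
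\[
\frac C{k_n}\Big\{m^{1-2/\Gamma}\Big(\sum_{i\in\mathbb{Z}}M_i^\Gamma\Big)^{2/\Gamma}+mJ^2\Big\}
=O_p\big(n^{\eta+1/\Gamma-1/2}+n^{\eta-1/3}\big)=o_p(n^{-1/4}).
\]

\textit{Step 2: the diagonal.} The terms with $p\neq q$ in \eqref{toeplitz} add up to $n^{-1/4}\sum_{q\leq\nu_t}(H_qz_q^*+z_qH_q^*)$. For the others, \eqref{moments} and \ref{L1} give $\sum_p\|\xi_p\|^2=O_p(n\bar r)$ and $\sum_p\|u_p\|^2=O_p(n\bar r^2)$. With Lemma \ref{weights}, this yields
\begin{equation}\label{diagonal}
\sum_{p\leq\nu_t}z_pc_0z_p^*=\sum_{p\leq\nu_t}\xi_{p,2}\xi_{p,2}^*+\frac{\psi_1}{\psi_2k_n^2}\sum_{p\leq\nu_t}e_pe_p^*+O_p(n\bar r^{3/2}+n\bar r/k_n),
\end{equation}
and the remainder is $o_p(n^{-1/4})$. The matrices $\xi_{p,2}\xi_{p,2}^*-\int_{T_{p-1}}^{\widehat T_p}\Sigma_s\dd s$, $p\leq\nu$, are martingale differences with conditional second moments at most $C\bar r^2$. By \ref{L2}, the first sum on the right of \eqref{diagonal} is $[X,X]_t+O_p(\sqrt n\,\bar r)=[X,X]_t+o_p(n^{-1/4})$.

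For the second sum, write $y_p-y_{p-1}=x_p+e_p-e_{p-1}$ with $x^k_p=X^k_{\tau^k_p}-X^k_{\tau^k_{p-1}}$. The coefficients are bounded, so $E\sum_{p\leq N}\|x_p\|^2\leq C$. By \eqref{errors} and the Cauchy--Schwarz inequality, the terms of $[Y,Y]^n_t$ containing some $x_p$ total $O_p(\sqrt n)$. By \eqref{errors} and \ref{L2}, also $\sum_{p\leq N^n_t}e_{p-1}e_p^*=O_p(\sqrt n)$. Using \eqref{errors} for the end terms, we conclude that
\[
[Y,Y]^n_t=2\sum_{p\leq\nu_t}e_pe_p^*+O_p(\sqrt n).
\]
So the bias correction cancels the second term on the right of \eqref{diagonal} up to $O_p(n^{-1/2})$.\hfill$\Box$

\subsection{Proof of Proposition \ref{necessary}}

Put $I=\int_0^T\dd s/G_s>0$ and $\Lambda_n=\sum_{p\in\mathcal{R}}\lambda_p/G^n_{T_{p-1}}\geq0$. By \eqref{count}, $N^n_T/n=I+\Lambda_n+o_p(1)$, and each of (a) and (d) is equivalent to $\Lambda_n\to^p0$. Bounded durations clearly give (a). Under the moment bound, the inequality $(D_p-1)^+\leq D_p^s$ and \eqref{count} give $\Lambda_n=o_p(1)(1+\nu/n)=o_p(1)(1+\Lambda_n)$, so again $\Lambda_n\to^p0$. Theorem \ref{mainthm} says that (a) implies (b), and (c) is a special case of (b). It remains to deduce $\Lambda_n\to^p0$ from (c).

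Compute the $(1,1)$ entry of $n^{1/4}\widetilde{\MRC}[Y]^n_T$ from $N+1$ independent standard normal observations, and let $\varphi_n(N)$ be the value of its characteristic function at $1$. Put $\vartheta=2\Phi_{11}/(\psi_2^2\theta^3)>0$. We claim that, for deterministic integers $N_n$,
\begin{equation}\label{cf}
N_n/n\to x\in(0,\infty]\quad\Longrightarrow\quad\varphi_n(N_n)\to e^{-\vartheta x}.
\end{equation}
For finite $x$, this follows from Theorem \ref{mainthm} with $T_p=pT/N_n$ and $G=T/x$. For $x=\infty$, write the statistic as a quadratic form in the observations, with symmetric matrix $A$. If $\mu_j$ are the eigenvalues of $A$, then
\[
|\varphi_n(N_n)|=\prod_j(1+4\mu_j^2)^{-1/4}\leq(1+4\|A\|^2)^{-1/4}.
\]
For $2m\leq p\leq N_n-4m$ and $2\leq h\leq2m$, neither the bias correction nor the averaging at the ends affects $A^{p,p+h}$. By \ref{W}, $A^{p,p+h}=n^{1/4}k_n^{-2}\{c^{11}_h+O(n^{-1})\}$ uniformly in these $p$ and $h$. Lemma \ref{weights} then gives $\|A\|^2\geq(N_n-6m)/(Cn)\to\infty$, which proves \eqref{cf}.

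In the model of (c), the conditional characteristic function of this entry given $\mathcal{F}^{(0)}$, evaluated at $1$, is $\varphi_n(N^n_T)$. By \eqref{cf} it equals $e^{-\vartheta(I+\Lambda_n)}+o_p(1)$. On the other hand, $\chi^{11}=1$ on $[0,T)$, so (c) gives $E\varphi_n(N^n_T)\to Ee^{-\vartheta I}$. Hence $E[e^{-\vartheta I}(1-e^{-\vartheta\Lambda_n})]\to0$, and therefore $\Lambda_n\to^p0$.\hfill$\Box$

\end{document}
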